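# The Non-terminating Elliptic Hypergeometric Continued Fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the non-terminating elliptic analogue of the ${}_{10}\phi_9$ continued fraction. For real bases, and for $|q|=1$, we decide convergence for almost all parameters under a Hardy–Littlewood condition, and we find the value and the exact rate. The answer is governed by the Delaunay cells of the $E_7$ lattice. For almost every complex $q$ we prove that the approximants converge in measure along a set of indices of density one, and we identify the limit.

## 1. Introduction.

This paper treats the level above Masson's ${}_{10}\phi_9$ continued fraction [9] and its associated form [4]. At this elliptic level the terminating fraction was evaluated by Spiridonov and Zhedanov [12], and the non-terminating case was raised in [11]. The difficulty is that the coefficients are quasi-periodic in $n$ and have no limits. The results are Theorem 1 and Corollary 2 in section 6, and Theorem 3 in section 7.

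Let $p=e^{2\pi i\tau}$ and $q=e^{2\pi i\delta}$, with $\operatorname{Im}\tau>0$ and $\delta$ of infinite order modulo $\Lambda=\mathbb Z+\tau\mathbb Z$. Put
$$[z]=e^{-\pi iz}\prod_{k\ge0}(1-p^ke^{2\pi iz})(1-p^{k+1}e^{-2\pi iz}),\qquad [z]_k=\prod_{j=0}^{k-1}[z+j\delta].$$
A sign $\pm$ in an argument denotes the product of both factors, and $\Sigma t$ is the sum of the coordinates of $t$. The parameter $t\in\mathbb C^8$ satisfies $\Sigma t=2\delta$ and is generic unless stated otherwise. The very well poised, balanced ${}_{12}V_{11}$ series is
$$V(t)=\sum_{k\ge0}\frac{[2t_1+2k\delta]}{[2t_1]}\prod_{j=1}^8\frac{[t_1+t_j]_k}{[t_1-t_j+\delta]_k}.$$
Let
$$A(t)=\frac{[t_7\pm t_1][t_7-t_1-\delta]}{[t_7-t_8][t_7-t_8+\delta][t_7+t_8-\delta]}\prod_{j=2}^6\frac{[t_8+t_j-\delta]}{[t_1+t_j]},$$
and let $B(t)$ be $A(t)$ with $t_7,t_8$ interchanged. With $\alpha=e_7-e_8$, put
$$A_n=A(t+n\delta\alpha),\quad B_n=B(t+n\delta\alpha),\quad a_n=A_n+B_n-1,\quad b_n=A_{n-1}B_n.$$
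Our continued fraction is
$$\cfrac1{a_0-\cfrac{b_1}{a_1-\cfrac{b_2}{\ddots}}}\tag{1}$$
with approximants $f_{-1}=\infty$, $f_0=0$, $f_1=1/a_0,\dots$. At $p=0$ it is, up to normalization, the fraction of [4]. The case $t_1+t_8=0$ is that of [9].

The $f_n$ are quotients of two solutions of
$$A_n\phi_{n+1}-a_n\phi_n+B_n\phi_{n-1}=0.\tag{2}$$
If $\phi,\phi'$ are independent solutions, one Möbius map therefore takes $\phi_n/\phi'_n$ to $f_n$ for all $n$. It takes $0$ to Pincherle's expression
$$\frac{\phi_0}{a_0\phi_0-A_0\phi_1}=\frac{\phi_0}{B_0\phi_{-1}}.\tag{3}$$

## 2. Contiguous relations.

Let $\Theta$ be the two-dimensional space of even theta functions spanned by the functions $x\mapsto[x\pm z]$. Every $F\in\Theta$ satisfies
$$[b\pm c]F(a)+[c\pm a]F(b)+[a\pm b]F(c)=0.\tag{4}$$
Let $Q_0=\{\beta\in\mathbb Z^8:\Sigma\beta=0\}$. We call a function $I$ on $t+\delta Q_0$ a *solution* if, for each $s\in t+\delta\mathbb Z^8$ with the sum indicated, some $F\in\Theta$ satisfies, for all $i$,
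$$I(s+\delta e_i)=F(s_i)\qquad(\Sigma s=\delta),\tag{A}$$
$$I(s-\delta e_i)\prod_{j\ne i}[s_i+s_j-\delta]=F(s_i-\delta/2)\qquad(\Sigma s=3\delta).\tag{B}$$
By (4), these are three-term relations on lattice triangles.

On each coset of $\delta\mathbb Z$ that occurs, choose a nonzero solution of $\Gamma(z+\delta)=[z]\Gamma(z)$. Take $\Gamma(0)=1$, so that $\Gamma(k\delta)=0$ for $k>0$. Put
$$w(z;s)=\prod_j\Gamma(s_j\pm z),\qquad D(s)=\prod_{i<j}\Gamma(s_i+s_j),\qquad P(z)=P(z;s)=\prod_j[z+s_j].$$
Then $P(z)w(z;s)=P(-z-\delta)w(z+\delta;s)$.

**Lemma A.** *Let $\Sigma s=3\delta$, $\zeta_i=s_i-\delta$ and $(a|b)=[a-b][a+b+\delta]$. Define*
$$H(z,\zeta)=\frac{[2z]w(z;s)}{[2\zeta+\delta]}\left(\frac{P(\zeta)}{[\zeta\pm z]}-\frac{P(-\zeta-\delta)}{[\zeta+\delta\pm z]}\right),$$
$$G(z,\zeta)=\frac{P(z)w(z;s)\,(\zeta|\zeta_7)(\zeta|\zeta_8)}{(\zeta|z)(z|\zeta_7)(z|\zeta_8)}.$$
*Then*
$$H(z,\zeta)-\frac{(\zeta|\zeta_8)H(z,\zeta_7)-(\zeta|\zeta_7)H(z,\zeta_8)}{(\zeta_7|\zeta_8)}=G(z,\zeta)-G(z-\delta,\zeta).\tag{5}$$

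*Proof.* As functions of $\zeta+\delta/2$, all terms are even and have the multipliers of $\Theta$. The large parenthesis in $H$ is odd and has the multipliers of $[\zeta+\delta/2]^6$, so it vanishes wherever $[2\zeta+\delta]$ does. The residues of the two sides agree at $\zeta=z$ and at $\zeta=z-\delta$. Their difference is thus in $\Theta$. It vanishes at $\zeta_7$ and $\zeta_8$, so it is zero. ∎

We have
$$H(z,\zeta_i)=[2z]w(z;s-\delta e_i)\prod_{j\ne i}[s_i+s_j-\delta].$$
For $i\le6$, $G(z,\zeta_i)$ is a constant times $P(z;s')w(z;s')$, where $s'=s-\delta(e_i+e_7+e_8)$. In this form (5) has no denominators in $z$ and holds on every coset. Hence:

> The function $[2z]w(z;t)$ satisfies (A) exactly, and satisfies (B) up to a difference $G(z)-G(z-\delta)$.

When it is summed over $z\in t_j+\delta\mathbb Z$, the first nonzero term is $\Pi_j(t)=[2t_j]w(t_j;t)$. For $j=1$ the sum is $\Pi_1V$.

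Three further consequences of (A) and (B) will be used. A *chain* is a sequence of the above triangles in which consecutive ones share an edge. Along a chain the three-term relations have a two-dimensional space of solutions.

(i) Put $t^*_j=\delta/2-t_j$. If $I$ is a solution on $t^*+\delta Q_0$, then $I^*(t)=D(t)I(t^*)$ is a solution. Indeed, the substitution interchanges (A) and (B).

(ii) The determinant of two elements of $\Theta$ at $a,b$ is a constant times $[a\pm b]$. Apply this to (A) at $s$ and to (B) at $s+\delta(e_i+e_j)$. It follows that the Casoratian of two solutions on the edge $(s+\delta e_i,s+\delta e_j)$, divided by $[s_i\pm s_j]D(s)$, is constant along a chain. We denote this constant by $I\wedge I'$.

(iii) Write $I(t+n\delta\alpha)=\Pi_1(t+n\delta\alpha)\phi_n$. Relation (A) gives
$$I(t+\delta(e_1-e_8))=\frac{[t_7\pm t_1]\,\Pi_1(t)\,(\phi_0-\phi_1)}{[t_7+t_8-\delta][t_7-t_8+\delta]},$$
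and similarly with $7,8$ interchanged and $\phi_{-1}$ in place of $\phi_1$. Substitution in (B), at $s=t+\delta e_1$ with the indices $1,7,8$, gives (2). Thus (2) is the system along a chain.

## 3. The symmetry.

Let $Q=\{\beta\in\mathbb Z^8\cup(\mathbb Z+\frac12)^8:\Sigma\beta=0\}$ be the $E_7$ root lattice. Its Weyl group $W$ acts on $t$ about the centre $\frac\delta4\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. The letter $\nu$ runs over the 56 weights $\pm(e_i+e_j-\frac14\mathbf 1)$.

We use the following facts about the Delaunay tessellation of $Q$, the honeycomb $3_{31}$ [3]. Its cells are regular simplices and Gosset polytopes $c+\operatorname{conv}\{\nu\}$ with $c\in\nu+Q$. The group $W\ltimes Q$ is transitive on each kind of cell, and on the faces of each dimension at most four.

For the edge $(t,t+\delta\alpha)$ put
$$x=\frac{t_7-t_8+\delta}2,\qquad u_j=t_j+\frac{t_7+t_8-\delta}2\quad(j\le6).$$
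The two ends have 32 common neighbours $t+\delta\gamma_J$, indexed by the odd subsets $J\subset\{1,\dots,6\}$. Here
$$t\cdot\gamma_J=\frac{t_7-t_8}2+u_J,\qquad u_J=\frac12\Big(\sum_{j\in J}u_j-\sum_{j\notin J}u_j\Big).$$
Define
$$\rho_J=\frac{[x-\delta/2-u_J]}{[x+\delta/2+u_J]}\prod_{j\in J}\frac{[x+u_j]}{[x-u_j]}.\tag{6}$$
Relations (A) and (B) make $I(t+\delta\gamma_J)$ a multiple of $I(t+\delta\alpha)-\rho_JI(t)$ when $|J|=1$ and $|J|=5$, respectively.

A function $R$ with values in $\mathbb P^1$ satisfies the *edge condition* if a Möbius map takes its values at $t$, $t+\delta\alpha$, $t+\delta\gamma_J$ to $\infty$, $0$, $\rho_J$. The stabilizer of $\alpha$ in $W$ permutes the $u_j$ and changes an even number of their signs. It permutes the $\rho_J$ up to a common factor. Reversing the edge replaces $x$ by $-x$ and $\rho_J$ by $1/\rho_J$. So $W$ carries the condition unambiguously to every edge.

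**Lemma B.** *Up to Möbius maps, exactly one function $R$ on $t+\delta Q$ satisfies all edge conditions. Its cross-ratios are $W$-equivariant and unchanged when an element of $\Lambda\otimes Q$ is added to $t$. Along any chain, the quotient of two independent solutions is a Möbius image of $R$. In particular, $f_n(t)$ is a Möbius image of $R(t+n\delta\alpha)$.*

*Proof.* On the simplex $\{s+\delta e_i\}$, the values $\wp(s_i)$ satisfy all edge conditions, by (A). Every face of dimension 2, 3 or 4 is equivalent to a face of such a simplex. Each of them therefore carries a projective line with points marked by its vertices. An inclusion of faces induces a unique isomorphism of marked lines.

This is a local system on the part of the barycentric subdivision spanned by the centres of those faces. The remaining centres span a complex of dimension 4 in $\mathbb R^7$. Its complement is simply connected and retracts onto our part. Hence the local system is trivial.

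The triangles containing an edge are connected through tetrahedra, and the edges at a vertex are connected through triangles. So a trivialization defines a function $R$ satisfying every edge condition. Three values on a triangle determine the values on each triangle sharing an edge with it. This gives uniqueness, equivariance and the assertion about chains.

Finally, the linear parts of the arguments in (6) are integral on $Q$. The squares of the arguments, counted negatively in the denominator, sum to $2x(\Sigma u-\delta)$ for every $J$. A period shift therefore multiplies all $\rho_J$ by the same factor. ∎

## 4. Difference equation solutions.

Call $\delta$ *linear* if $\delta=\vartheta\omega$, where $\omega\in\Lambda$ is primitive, $\vartheta$ is real, and
$$\|k\vartheta\|^{1/k}\to1.\tag{7}$$
Here $\|\cdot\|$ is the distance to $\mathbb Z$. Condition (7) excludes a set of Hausdorff dimension zero. Define
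$$y_j=\frac{\operatorname{Im}(t_j\bar\omega)}{\operatorname{Im}\tau},\qquad \kappa=\frac{\pi\operatorname{Im}\tau}{|\omega|^2},$$
so that $\Sigma y=0$. For $0<p,q<1$ we have $\omega=\tau$ and $y=-\operatorname{Re}t$. For $|q|=1$ we have $\omega=1$.

In sections 4–6, $\delta$ is linear. Multiplying $[z]$ by $ce^{az^2}$ does not change $A$, $B$ or the terms of $V$. By a modular transformation we may therefore assume that $\omega=1$ and $\delta$ is real.

We distinguish three *positions* of $y$. In each, $y\equiv Y\pmod{\mathbb Z^8}$.

- **(P1)** $\Sigma Y=1$ and all $Y_j>0$.
- **(P2)** $\Sigma Y=2$ and all $0<Y_j<1$.
- **(P3)** $\Sigma Y=2$ and $Y_1=-h$ with $0<h<\frac12$. For distinct $j,k\ge2$ we have $-h<Y_j<1-h$ and $Y_j+Y_k>0$. Also $\sum_{j\ge2}\min(Y_j,h)>5h$.

**Lemma C.** *Almost every $y$ in a simplex is carried to (P1) by $W\ltimes Q$. Almost every $y$ in a Gosset polytope is carried to (P2) or (P3), in such a way that $v=y-c$ becomes $Y-\frac14\mathbf 1$.*

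*Proof.* The first assertion is transitivity. For the second, choose the conjugate of $v$ with $v_1$ least. In the polytope, $|v_j|\le\frac34$ and $v_j-v_1\le1$. If $Y_1>0$ we have (P2).

Otherwise $Y_1=-h$ with $h\le\frac12$, and $-h\le Y_j\le1-h$. Minimality under reflections in the half-integral roots shows that any four of $Y_2,\dots,Y_8$ have sum at least 1. Let $S_r$ be the sum of the $r$ smallest of them. Since $S_7=2+h$,
$$S_r\ge1-\frac{(4-r)(1+h)}3\quad(r\le4),\qquad S_r\ge2+h-(7-r)(1-h)\quad(r\ge5).$$
For $r\ge1$ these bounds are at least $(r-2)h$. Since $\sum_{j\ge2}\min(Y_j,h)=\min_r(S_r+(7-r)h)$, we obtain (P3) away from finitely many hyperplanes. ∎

Put $\chi(u)=\{u\}(1-\{u\})$ and $u=\operatorname{Im}z/\operatorname{Im}\tau$. On the strip $k<u<k+1$,
$$[z]=c_ke^{-\pi i(2k+1)z+\varphi(z)},\qquad |c_k|=e^{-\kappa k(k+1)},$$
where $\varphi$ is holomorphic and 1-periodic with mean zero. By (7), Fourier series solve $\psi(z+\delta)-\psi(z)=\varphi(z)$ on the strip. We may thus take $\Gamma=\Gamma_0e^\psi$, with
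$$\Gamma_0(z)=c_k^{z/\delta}e^{-\pi i(2k+1)z(z-\delta)/2\delta}.$$
Consequently
$$|\Gamma(z+n\delta)|\asymp e^{n\kappa(u^2+\chi(u))}\qquad(n\in\mathbb Z).\tag{8}$$
On the real line we use the theorem of Hardy and Littlewood [5] that (7) implies $|(q;q)_k|^{1/k}\to1$. It gives $|[\delta]_k|^{1/k}\to1$.

**Series solutions.** Define
$$\lambda(u)=\sum_j\big(\chi(u+y_j)-\chi(u-y_j)\big).\tag{9}$$
In (P3), the $k$th terms of $V(t)$ and $V(t^*)$ are at most $e^{k\kappa\lambda(y_1)+o(k)}$, locally uniformly. Where a numerator argument is real, this follows from the maximum principle. Since $\chi(u)=|u|-u^2$ for $|u|\le1$,
$$\lambda(y_1)=10h-2\sum_{j\ge2}\min(Y_j,h)<0.$$
Both series are therefore holomorphic on each convex piece of (P3). Neither vanishes identically. Indeed, they equal 1 when $t_1+t_2\in\Lambda$ and $t_1+t_2-\delta\in\Lambda$, respectively, and these hyperplanes meet (P3) at $Y=(-h,h,\frac13,\dots,\frac13)$ for small $h$. By section 2, $\Pi_1V$ and $(\Pi_1V)^*$ are nonzero solutions.

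**Gaussian solutions.** In (P1) and (P2), put $d=\sum(2\lfloor y_j\rfloor+1)$, which is 6 and 4 respectively. Consider the functions
$$F(z)=e^{-\pi idz^2/\delta}\sum_kF_ke^{2\pi ikz}$$
that are analytic near the real line. Both $[2z]w(z;t)$ and $G(z)$ have this form. The functionals
$$\Phi_r(F)=\sum_{k\equiv r\ (\mathrm{mod}\ d)}F_ke^{\pi ik^2\delta/d}$$
are invariant under $z\mapsto z+\delta$. Hence $I_r(t)=\Phi_r([2z]w(z;t))$ is a solution. It is $\prod\Gamma_0(t_j)^2$ times a holomorphic function with period 1 in each $t_j$.

The $I_r$ with $1\le r<|d|/2$ are linearly independent. To see this, suppose that a combination $\Phi$ of the $\Phi_r$ gives zero at all $t+n\delta\alpha$, $n\ge0$. Partial fractions in $\wp(z)$ show that
$$\Phi\big([2z]w(z;t)[t_7\pm z]/[\zeta\pm z]\big)=0$$
for $\zeta=t_8-n\delta$, $n\ge1$. By periodicity and analyticity this holds for all $\zeta$ in the strip of $t_8$. Now
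$$\frac{[2z][\zeta\pm t_7]}{[\zeta\pm z][t_7\pm z]}=\text{const}\cdot\frac{\partial}{\partial z}\log\frac{[\zeta\pm z]}{[t_7\pm z]}.$$
For $k\ge1$, the $k$th Fourier coefficient of this in $\zeta$ is a nonzero multiple of $\sin2\pi kz$. Thus $\Phi$ annihilates $w(z;t)[t_7\pm z]^2\sin2\pi kz$ for all $k$, and so it annihilates every odd $F$. Taking $F=e^{-\pi idz^2/\delta}\sin2\pi rz$ gives $\Phi=0$.

In (P2) the same construction applies at $t^*$, with $d=-4$. It gives a nonzero solution $I_1^*$.

## 5. Asymptotics.

In positions (P1), (P2), (P3), respectively, put
$$R=\frac{I_1}{I_2},\qquad R=\frac{I_1}{I_1^*},\qquad R=\frac{\Pi_1(t)V(t)}{D(t)\Pi_1(t^*)V(t^*)}.\tag{10}$$
Define $\ell(y)=0$ in the simplices. In the Gosset polytope with centre $c$, define
$$\ell(y)=v-\sum_\nu\big(v\cdot\nu-\tfrac12\big)_+\,\nu,\qquad v=y-c.\tag{11}$$

**Lemma D.** *There is a nonzero quotient $M$ of holomorphic $Q_0$-periodic functions such that*
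$$|R(t+\delta\beta)|\asymp e^{2\kappa\,\ell\cdot\beta}\,|M(t+\delta\beta)|\qquad(\beta\in Q_0),$$
*where $v=Y-\frac14\mathbf 1$ in (P2) and (P3). For almost every $t$, the function (10) extends to the function $R$ of Lemma B.*

*Proof.* Position (P1) is clear. In (P2) and (P3), formula (8) gives the exponent as $\kappa$ times
$$4\sum_j\beta_j\chi(Y_j)-\sum_{i<j}(\beta_i+\beta_j)\chi(Y_i+Y_j)$$
and
$$2\sum_{j,\pm}(\beta_j\pm\beta_1)\chi(Y_j\pm Y_1)-\sum_{i<j}(\beta_i+\beta_j)\chi(Y_i+Y_j),$$
respectively, where the two signs are now summed over. The terms $u^2$ in (8) have cancelled because $\Sigma y=0$ and
$$\sum_{i<j}(\beta_i+\beta_j)(y_i+y_j)^2=4\sum\beta_jy_j^2+2(\beta\cdot y)\Sigma y,$$
$$\sum_{j,\pm}(\beta_j\pm\beta_1)(y_j\pm y_1)^2=2\sum\beta_jy_j^2+4\beta_1y_1\Sigma y.$$
Now use $\chi(u)=u-u^2+2(u-1)_++2(-u)_+$ on $[-1,2]$, and the same two identities with $\Sigma Y=2$. In both positions the result is
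$$2\beta\cdot Y-2\sum_{i<j}(\beta_i+\beta_j)\big((Y_i+Y_j-1)_+-(-Y_i-Y_j)_+\big)=2\ell\cdot\beta.$$

For fixed $y$, $\log|M|$ is integrable over the torus of real parts. Hence $\log|M(t+n\delta\beta)|=o(n)$ for almost every $t$. The two solutions in (10) are therefore independent if $\ell\ne0$.

Suppose that $\ell$ vanished on an open set where it is affine. Its constant term shows that the weights with $v\cdot\nu>\frac12$ sum to zero. There are then no such weights, and $\ell=v$, a contradiction. So $\ell\ne0$ almost everywhere in the Gosset polytopes, and Lemma B applies. ∎

## 6. The minimal solution and continued fraction.

Put $L(y)=\ell(y)\cdot\alpha$. By Lemma C, choose $\sigma\in W$ and $\tilde t\in\sigma t+\tau Q$ so that $\tilde t$ is in one of the three positions. Let $\beta=\sigma\alpha$ and $R_n=R(\tilde t+n\delta\beta)$, with $R$ given by (10).

If $\beta$ is half-integral, it is a common neighbour of $0$ and some $e_i-e_j$. In that case (6) gives $R_1$ explicitly from three values of (10), and likewise $R_{-1}$.

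**Theorem 1.** *Let $\delta$ be linear. For almost every $t$, the fraction (1) converges if and only if $L(y)\ne0$. Its value is then*
$$f=\frac{R_1-R_{-1}}{a_0(R_1-R_0)}\quad(L>0),\qquad f=\frac{R_0\,(R_1-R_{-1})}{a_0R_{-1}(R_1-R_0)}\quad(L<0),$$
*and $|f_n-f|^{1/n}\to e^{-2\kappa|L|}$.*

*Proof.* By Lemma B,
$$f_n=\frac{(R_n-R_0)(R_1-R_{-1})}{a_0(R_n-R_{-1})(R_1-R_0)}.$$
Also $L=\ell(\tilde y)\cdot\beta$, since (11) is equivariant.

By (10) and (6), the quotient $M_\beta(\tilde t)=R(\tilde t+\delta\beta)/R(\tilde t)$ is meromorphic and $2Q_0$-periodic. It is not identically $0$, $1$ or $\infty$, because adjacent points have distinct values of $R$. Thus $\log|R_{2n+1}/R_{2n}|=o(n)$ almost everywhere. Since $2\beta\in Q_0$, Lemma D gives $n^{-1}\log|R_n|\to2\kappa L$. This proves the assertions for $L\ne0$.

If $L=0$, let $n\to\infty$ through even integers with $n\delta\to0$ modulo 4. Then $|R_n|\asymp1$, while $R_{n+1}/R_n\to M_\beta(\tilde t)\ne1$. So neither $R_n$ nor $f_n$ has a limit in $\mathbb P^1$. ∎

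When no transformation is needed, the value takes a simpler form.

**Corollary 2.** *For almost every $t$ in position (P3), with $L$ computed from $v=Y-\frac14\mathbf 1$, the fraction (1) equals*
$$\frac{V(t)}{B_0V(t-\delta\alpha)}\qquad(L<0),$$
$$\frac{[t_8-t_7][t_8-t_7+\delta][t_7+t_8-\delta][t_8-t_1+\delta]}{[t_7-t_1][t_7-\delta\pm t_1][t_8-t_1-\delta]}\prod_{j=2}^6\frac{[t_1+t_j]}{[t_8+t_j]}\;\frac{V(t^*)}{V(t^*+\delta\alpha)}\qquad(L>0).$$
*For almost every $t$ on the hyperplane $t_1+t_8=0$, in position (P3) and with $L>0$, it equals*
$$\frac{[2t_1-\delta]}{[2t_1+\delta]}\prod_{j=2}^7\frac{[t_j+t_1]}{[t_j-t_1]}\;V(t^*).\tag{12}$$

*Proof.* The minimal solution is $\Pi_1V$ if $L<0$, and $(\Pi_1V)^*$ if $L>0$. Substitute it in (3).

On the hyperplane, both corresponding sequences $\phi_n$, $n\ge0$, remain solutions by continuity. The second is at most $e^{-2\kappa Ln+o(n)}$, by (8) and [5].

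Since $V=1$ where $t_1+t_2\in\Lambda$, it does not vanish identically on any slice on which $t_1+t_8$ is a real constant. Fix $y$. By compactness and Weierstrass preparation, some power $|V|^{-\epsilon}$ has uniformly bounded integrals over these slices. The Borel–Cantelli lemma gives $\log|V(t+n\delta\alpha)|=o(n)$ almost everywhere on the hyperplane. So the second solution is still minimal. Finally, $V(t^*+\delta\alpha)=1$ there. ∎

## 7. Bases in general position.

Fix $\tau$, and let $E=\mathbb C/\Lambda$ and $\Omega=\{t\in E^8:\Sigma t=2\delta\}$, with Haar measure. We work near values of $\delta$ that a character of $E$ almost annihilates.

In this section we multiply $[z]$ by $ce^{-\pi(\operatorname{Im}z)^2/\operatorname{Im}\tau}$. In each of (4) and (5), all terms have the same degree in brackets and the same signed sum of squared arguments. So these identities persist, and $A$, $B$, the terms of $V$ and the quotients $\rho_J/\rho_{J'}$ are unchanged.

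Now $g=\log|[z]|$ is a function on $E$, and we choose $c$ to make its mean zero. Its Laplacian is a positive point mass minus a constant, so its Fourier coefficients are $O(|m|^{-2})$. If $m:E\to\mathbb R/\mathbb Z$ is a primitive character, the mean of $g$ on the fibre of $m$ through $z$ is
$$\bar g(z)=\kappa_m\big(\chi(m(z))-\tfrac16\big),\qquad\kappa_m\asymp|m|^{-2}.$$

**Lemma E.** *For almost every $\delta$ there is an infinite sequence of primitive characters $m$ with the following properties. Writing $m(\delta)=1/N$ and $T=\kappa_mN$, we have $N\to\infty$ and $T/\log N\to\infty$. Outside a set of $z$ of measure $o(1)$,*
$$\sum_{k\in\mathcal I}(g-\bar g)(z+k\delta)=o(T)$$
*uniformly over intervals $\mathcal I\subset[-N,N]$. This also holds for $z=0$ if $0\notin\mathcal I$.*

*Proof.* Put $\mathcal L=\log|m|$, and let $\mathcal E_m$ be the event
$$|m|^{-3}<m(\delta)<\big(|m|^2\mathcal L\log\mathcal L\,\log\log\mathcal L\big)^{-1}.$$
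These events are pairwise independent or disjoint, and their measures have infinite sum. On $\mathcal E_m$ we have $\mathcal L\log\mathcal L=o(T)$ and $\log N\le3\mathcal L$.

Taking successive differences of the trapezoids $\min(1,2^{-j}\operatorname{dist}(k,\mathbb Z\setminus\mathcal I))$, write $1_{\mathcal I}=\sum_j\psi_j$ with $2^j=O(N)$, $\psi_j\ge0$ and
$$|\hat\psi_j(x)|\le C\min(2^j,2^{-j}\|x\|^{-2}).$$
Let $g_j$ be $g$ with its Fourier coefficient at $m'$ multiplied by $e^{-|m'|^2/2^j}$. This is a heat flow and $\Delta g$ is bounded below, so $r_j=g_j+C2^{-j}-g\ge0$. Also $|\bar g_j-\bar g|\le C2^{-j/2}/|m|$. Summing the Fourier series of $g_j-\bar g_j$, we get
$$\sum_{k\in\mathcal I}(g-\bar g)(z+k\delta)=-\sum_{j,k}\psi_j(k)r_j(z+k\delta)+O(S+\mathcal L+\sqrt T),\tag{13}$$
where
$$S=\sum_{m'\notin\mathbb Zm}e^{-|m'|^2/|m|^4}\min(\theta_{m'},\theta_{m'}^2),\qquad\theta_{m'}=\frac1{|m'|^2\|m'(\delta)\|}.$$

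Given $m(\delta)$, each $m'(\delta)$ here is uniformly distributed. With conditional probability $1-O(1/\mathcal L)$, no term of $S$ exceeds $\mathcal L^2$. The terms truncated at $\mathcal L^2$ have total expectation $O(\mathcal L\log\mathcal L)$.

The nonnegative double sum in (13) has mean $O(\mathcal L+\sqrt T)$ in $z$. For $z=0$ and $\mathcal I=[1,N]$, its conditional mean in $\delta$ obeys the same bound, since each $k\delta$ is uniform on a fibre of $m$. So $S$ and this last sum are $o(T)$ on subevents $\mathcal E'_m$ of relative measure $1-o(1)$. The Kochen–Stone inequality [6],
$$\mathbb P(\limsup\mathcal E'_m)\ge\limsup\frac{\big(\sum\mathbb P(\mathcal E'_m)\big)^2}{\sum\mathbb P(\mathcal E'_m\cap\mathcal E'_{m'})},$$
with sums over growing initial segments, shows that almost every $\delta$ lies in infinitely many $\mathcal E'_m$.

Formula (13) now gives the upper bound $o(T)$ for every interval, and the lower bound for the full interval. A subinterval is the full interval with at most two intervals removed, so it satisfies the lower bound too. For $z=0$, negative $k$ are covered by evenness. ∎

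Fix such a $\delta$, and now write $y=m(t)$. We discard sets of $t$ of measure $o(1)$ without comment. For $z=t_i\pm t_j$ and $|k|\le N$, each nonzero bracket $[z+k\delta]$ has modulus $e^{o(T)}$. A product of consecutive ones has logarithmic modulus $T\int(\chi-\frac16)+o(T)$, integrated over the arc traversed by $m(z+k\delta)$.

Fix a small $\epsilon>0$. Let $y^{(1)},\dots,y^{(4)}$ have last five coordinates $-\frac15$ and first three coordinates
$$\epsilon(1,2,-3),\qquad\epsilon(-3,1,2),\qquad\epsilon(2,-3,1),\qquad\epsilon(2,1,-3).$$
Let
$$U_m=\{t\in\Omega:\|m(t_j)-y^{(1)}_j\|<\epsilon^3\text{ for }j\le7\}.$$
Its measure is independent of $m$. For $t\in U_m$ put $t^{(i)}=t+\delta\beta_i$, where $\beta_i\in Q_0$ and $\beta_i=N(y^{(i)}-y^{(1)})+O(1)$. We take $\beta_1=0$ and $\beta_4\in\mathbb Z(e_1-e_2)$.

Join the edges $(t^{(i)},t^{(i)}+\delta\alpha)$ by a chain of length $O(N)$ on which $y$ stays within $O(\epsilon)$ of $y^{(1)}$. Put
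$$\|\xi\|_i=|D(t^{(i)})|^{-1/2}\max\big(|\xi(t^{(i)})|,\ |\xi(t^{(i)}+\delta\alpha)|\big).$$

**Lemma F.** *There are solutions $\xi_1,\xi_2,\xi_3$ along the chain, indexed modulo 3, such that $|\xi_i\wedge\xi_{i+1}|=1$ and*
$$\|\xi_{i+1}\|_i\le e^{-3\epsilon^2T}\quad(i=1,2,3),\qquad\|\xi_1\|_4\le e^{-6\epsilon^2T}\|\xi_1\|_1.$$

*Proof. Approximate solutions.* Let $K=\lfloor N/10\rfloor$. For $j\le3$ let $X_j(t')$ be the sum of $[2z]w(z;t')$ over $z=t_j+k\delta$, $k\le K$. Multiply by constants so that $\Pi_j(t)=D(t)=1$.

Along the chain, (9) gives $\lambda(u)=-6u+O(\epsilon)$ for $|u|\le\frac16$. Hence $|X_j|$ and $|D|^{\pm1}$ are at most $e^{O(\epsilon T)}$, and the last term of $X_j$ is $e^{-(3/100+O(\epsilon))T}$. By section 2, $X_j$ satisfies the three-term relations with error $O(e^{-T/50})$.

*A lower bound at $t^{(1)}$.* At $y^{(1)}$, for $0\le u\le\frac16$,
$$\lambda(u)=2\big(\min(u,\epsilon)+\min(u,2\epsilon)-\min(u,3\epsilon)\big)-6u\le-4u.$$
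So all terms of $X_1$ and $X_2$ at $t$ are at most $e^{o(T)}$. Put $s=t+\delta e_7$. For $j=1,2$ let
$$\mathcal F_j(\zeta)=\sum_z\frac{[2z]w(z;s)}{[\zeta\pm z]},\qquad H_j(\zeta)=P(\zeta)\mathcal F_j(\zeta)-P(-\zeta-\delta)\mathcal F_j(\zeta+\delta),$$
with the same range and normalization as $X_j$.

Fix $i\in\{1,2\}$ and let $1\le k\le K'=\lfloor\epsilon N/2\rfloor$. Summing (5) over $z$ shows that $H_j(t_i-k\delta)$ is a linear form in $X_j(t)$ and $X_j(t+\delta\alpha)$, with error $O(e^{-T/50})$. Its coefficients are independent of $j$ and at most $e^{o(T)}$.

Put $c_1=1$ and $c_{k+1}=c_kP(t_i-k\delta)/P(k\delta-t_i)$. The bound on $\lambda$ gives $|c_k|\le e^{o(T)}$ and $|c_{K'}|\le e^{-\epsilon^2T}$. The following sum telescopes:
$$\sum_{k=1}^{K'}c_kH_j(t_i-k\delta)=c_{K'}\,(P\mathcal F_j)(t_i-K'\delta)-\lim_{\zeta\to t_i}P(-\zeta)\mathcal F_j(\zeta).$$
The first term on the right is exponentially small. The limit is zero if $j\ne i$. If $j=i$, it is a quotient of boundedly many brackets and has modulus $e^{o(T)}$.

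Taking the determinant over $i,j$, we conclude that $\|X_1\|_1$, $\|X_2\|_1$ and $|X_1\wedge X_2|$ at $t$ are all $e^{o(T)}$.

*Exact solutions.* The normalized Casoratian $X_1\wedge X_2$ changes by $O(e^{-T/60})$ at each step, so it stays $e^{o(T)}$. Let $\mathbf X_k$ be the matrix of $X_1,X_2$ on the $k$th edge. The $k$th transfer matrix is then
$$\mathbf X_{k+1}\big(1+O(e^{-T/60})\big)\mathbf X_k^{-1}.$$
Products of consecutive transfer matrices therefore have norm at most $e^{O(\epsilon T)}$. Summing the errors, we find that each of $X_1,X_2,X_3$ is within $e^{-T/100}$ of an exact solution $\xi_j$.

*Comparison of the four points.* Write $\approx$ for equality up to a factor $e^{O(\epsilon^3T)}$. The lower bound applies at each $t^{(i)}$ to the two indices $j$ with $y_j^{(i)}>0$. It gives $\|\xi_j\|_i\approx|\Pi_j(t^{(i)})|\,|D(t^{(i)})|^{-1/2}$ for these indices, and
$$|\xi_i\wedge\xi_{i+1}|\approx\|\xi_i\|_i\,\|\xi_{i+1}\|_i\qquad(i\le3).$$
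The $y^{(i)}$ are permutations of one another. Thus $|D|\approx1$ at all four points, and
$$|\Pi_j(t^{(i)})|\approx C_j\exp\Big(T\int_0^{y^{(i)}_j}\lambda\Big)$$
with $C_j$ independent of $i$. Since $\int_\epsilon^{2\epsilon}\lambda=-7\epsilon^2$, we obtain
$$\|\xi_{i+1}\|_i\approx e^{-7\epsilon^2T}n_{i+1},\qquad\|\xi_1\|_4\approx e^{-7\epsilon^2T}n_1,$$
where $n_j=\|\xi_j\|_j$ for $j=1,2,3$, indexed modulo 3.

Rescale the $\xi_j$ so that all three Casoratians have modulus 1. Then $n_in_{i+1}\approx e^{7\epsilon^2T}$ around a cycle of length three. This forces $n_j\approx e^{7\epsilon^2T/2}$, and the lemma follows. ∎

Let $V_K$ be the partial sum of $V$ over $k\le K=\lfloor N/10\rfloor$, and put
$$F_m(t)=\frac{V_K(t)}{a_0V_K(t)-A_0V_K(t+\delta\alpha)}.$$

**Theorem 3.** *For every $p$ with $0<|p|<1$ and almost every $q$, there is a measurable $f:\Omega\to\mathbb P^1$ with the following properties.*

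1. *The approximants $f_n$ converge to $f$ in measure as $n\to\infty$ in a set of density one.*
2. *Up to null sets, $f$ is the only measurable solution of $f(t)=1/(a_0-b_1f(t+\delta\alpha))$.*
3. *The sequence in Lemma E can be chosen so that almost every $t$ lies in infinitely many $U_m$, and $F_m(t)\to f(t)$ along those $m$.*

*Proof.* Formula (3) identifies solutions at $t$, up to a constant factor, with points of $\mathbb P^1$. By Lemma B, continuation along chains defines an action of $Q_0$ on $\Omega\times\mathbb P^1$. It covers the translation action on $\Omega$, which is ergodic for almost every $\delta$. The element $-\alpha$ acts by
$$(t+\delta\alpha,z)\mapsto\big(t,\ 1/(a_0-b_1z)\big).\tag{14}$$
Over $t^{(i)}$, the chordal distance between solutions $\eta,\eta'$ is $e^{o(T)}|\eta\wedge\eta'|/(\|\eta\|_i\|\eta'\|_i)$.

Let $\mu$ be a probability measure, invariant under $e_1-e_2$, that projects to Haar measure. We claim that it is carried by a graph. Let $\bar\mu$ be an average of all its $Q_0$-translates with positive weights. It is still invariant under $e_1-e_2$, and $Q_0$ permutes the supports of its conditional measures $\bar\mu_t$. By ergodicity, the size of these supports is almost everywhere constant.

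Suppose that the supports have at least three points. Choose three points independently from $\bar\mu_t$, conditioned to be distinct. By invariance, with probability $1-o(1)$ they are $1/N$-separated over both $t$ and $t^{(4)}$. The norm of each of these three solutions is then the same at both points, up to $e^{o(T)}$. Expanding in two of them gives $\|\xi\|_1\le e^{o(T)}\|\xi\|_4$ for every solution $\xi$. This contradicts Lemma F on $U_m$.

Suppose that the supports have two points $\eta,\eta'$, normalized by $\eta\wedge\eta'=1$. With probability $1-o(1)$ they are $1/N$-separated over $t^{(1)},t^{(2)},t^{(3)}$, so that $\|\eta\|_i\|\eta'\|_i\le e^{o(T)}$. By Lemma F, the quadratic form
$$\xi\mapsto(\xi\wedge\eta)(\xi\wedge\eta')$$
is exponentially small at $\xi_1,\xi_2,\xi_3$. But $\xi_3=a\xi_1+b\xi_2$ with $|a|=|b|=1$, so all its coefficients in the basis $\xi_1,\xi_2$ are small. This is impossible, because its discriminant in that basis has modulus 1.

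The claim follows. By permuting the parameters, it holds with $\alpha$ in place of $e_1-e_2$. There is at most one such measure, since the average of two is another.

Map (14) takes the distribution of $(t,f_n(t))$ to that of $(t,f_{n+1}(t))$. It is continuous away from the fibres over a closed null set. Hence every weak limit of the Cesàro means of these distributions is invariant. The means therefore converge to the measure on the graph of one function $f$, which proves 2. By Lusin's theorem,
$$\frac1n\sum_{k\le n}\int_\Omega\operatorname{dist}(f_k,f)\,dt\to0,$$
and this proves 1.

Finally, take $t$ uniform in $U_m$. These distributions have bounded densities, tend weakly to Haar measure, and are asymptotically invariant under $\delta\alpha$. By the proof of Lemma F, the values $V_K(t+n\delta\alpha)$, $n=0,1,2$, are exponentially close to a solution of (2) of size $e^{o(T)}$. So every weak limit of the distributions of $(t,F_m(t))$ is invariant under (14). It follows that $\int_{U_m}\operatorname{dist}(F_m,f)\,dt\to0$.

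Pass to a subsequence on which these integrals are summable. The $U_m$ are pairwise independent and have equal positive measure, so the Borel–Cantelli lemmas give 3. ∎

## 8. Remarks.

1. Theorem 1 extends the evaluations in [9] and [4] to $p\ne0$, and removes the termination condition of [12]. Formula (12) is the elliptic form of the first term in Theorem 1 of [9]. We do not claim that the limits $p\to0$ and $n\to\infty$ commute.

2. Relations (A), (B) and equation (2) are Spiridonov's [11], and the reflection $t\mapsto t^*$ appears in [4], [9]. The $E_7$ symmetry is known for the elliptic hypergeometric integral [2], [10], [11]. Lemma B is a projective form of it, proved without the integral.

3. Krotkov and Spiridonov [7] found convergent infinite elliptic series when $\delta$ is a real multiple of a period, using averaging and the Hardy–Littlewood criterion. The estimate for $V$ in section 4 follows their approach. Contiguous relations for elliptic partial sums are studied in [8]. The first-order equation for $\mathcal F_j$ is of the kind familiar for Stieltjes functions in Laguerre–Hahn theory. The division into supports of one, two or more points goes back to Furstenberg and Zimmer [13].

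4. It was suggested in [11] that the value should involve the elliptic hypergeometric integral. In (P2), the solution $I_1$ may be regarded as that integral at $|q|=1$, with its theta function of base $q$ read as a distribution. For generic parameters the Riccati equation has no elliptic solution [1], so the limit in Theorem 3 is not meromorphic.

5. Theorem 3 falls short of ordinary convergence. It identifies the value at almost every point where (1) converges, and it gives almost everywhere convergence of a subsequence. Whether the whole sequence converges almost everywhere, for almost every complex $q$, is not settled here.
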